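\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Decision Trees, Moments, and\\ the Fourier Entropy-Influence Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The squared Fourier coefficients of $f:\{-1,1\}^n\to\{-1,1\}$ form a probability distribution. The \emph{Fourier Entropy-Influence (FEI) conjecture} predicts that its entropy $\ent[\widehat f^2]$ is at most a universal constant times the total influence $\Inf[f]$. Wan, Wright, and Wu proved that $\ent[\widehat f^2]\le 9k\cdot\Inf[f]$ when $f$ has a read-$k$ decision tree, and Shalev reduced the factor to $O(\sqrt k)$.

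We give a one-page proof of the theorem of Wan, Wright, and Wu. It uses no protocol, no induction on the tree, and no isoperimetric inequality. It also gives stronger bounds for read-$k$ trees:
\begin{itemize}
\item First, $\ent[\widehat f^2]\le 9\cdot\Inf[f]+\log k\cdot\Var[f]$, which implies the original bound for every $k$.
\item Second, with a different choice of two parameters, $\ent[\widehat f^2]\le(6+3\log\log(8k))\cdot\Inf[f]$.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $f:\{-1,1\}^n\to\{-1,1\}$. By Parseval's identity, the numbers $\widehat f(S)^2$ form a probability distribution on the subsets of $[n]$. The mean size of a set drawn from it is the total influence $\Inf[f]$, and its Shannon entropy is the \emph{spectral entropy}
\[
\ent[\widehat f^2]=\sum_{S\subseteq[n]}\widehat f(S)^2\log\frac1{\widehat f(S)^2}.
\]
(Logarithms are to base $2$, and $0\log\frac10=0$.) Friedgut and Kalai~\cite{FK96} conjectured that $\ent[\widehat f^2]\le C\cdot\Inf[f]$ for a universal constant $C$. This is the \emph{Fourier Entropy-Influence (FEI) conjecture}; its consequences for sharp thresholds and for learning DNFs are discussed in~\cite{OWZ11}.

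The conjecture is known for several classes, among them symmetric functions and read-once decision trees~\cite{OWZ11}, and read-once formulas~\cite{OT13,CKLS16}. A decision tree is \emph{read-$k$} if each variable labels at most $k$ of its nodes. The main theorem of Wan, Wright, and Wu~\cite{WWW14} is that such trees satisfy FEI with constant $9k$. Their proof encodes a spectral sample by a randomized protocol. One induction bounds the length of the protocol in terms of a quantity called the tree covariance, and a second induction bounds the tree covariance. The source coding theorem and the edge-isoperimetric inequality then turn length into entropy. Shalev~\cite{Sha18} kept this framework and sharpened the covariance estimate, obtaining the constant $O(\sqrt k)$. That is the best earlier bound we know of; see the account of prior work in~\cite{PS26}.

Our first result is a short, direct proof of the theorem, in a stronger form.

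\begin{theorem}\label{thm:main}
Let $k\ge1$, and let $f:\{-1,1\}^n\to\{-1,1\}$ have a read-$k$ decision tree. Then
\[
\ent[\widehat f^2]\;\le\;9\cdot\Inf[f]+\log k\cdot\Var[f]\;\le\;9k\cdot\Inf[f].
\]
\end{theorem}

In particular, FEI holds with constant $O(\log k)$, as suggested in~\cite{WWW14,Sha18}. (The suggestion in~\cite{WWW14} concerns the tree covariance. We obtain its consequence for entropy without estimating that quantity.) Replacing the second term by $o(\log k)$ would prove the whole conjecture, by the standard tensorization argument (see~\cite{Sha18}). Indeed, for any $f$, the product of $m$ copies of $f$ on disjoint variables has $m$ times the entropy and influence of $f$, and it has a read-$2^{mn}$ tree. One would apply the improved bound to this product, divide by $m$, and let $m\to\infty$.

For our second result, we run the same proof with parameters that depend on $k$.

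\begin{theorem}\label{thm:loglog}
Under the hypotheses of Theorem~\ref{thm:main}, $\ent[\widehat f^2]\le(6+3\log\log(8k))\cdot\Inf[f]$.
\end{theorem}

Every function of $n$ variables has a read-$2^n$ tree, so Theorem~\ref{thm:loglog} contains the familiar bound $\ent[\widehat f^2]\le O(\log n)\cdot\Inf[f]$. A constant of $o(\log\log k)$ would improve that bound for all Boolean functions.

We do not revisit the two other results of~\cite{WWW14}. As noted there, the bound for trees of small expected depth also follows from~\cite{CKLS16}, and the composition theorem is due to~\cite{OT13}.

\subsection{The FEI Conjecture as a Moment Bound}

A distribution has small entropy if the sum of its probabilities, raised to some power below $1$, is small. For FEI we can afford a cost of $O(|S|)$ bits for the set $S$, so we may discount the term of $S$ in this sum by a factor exponential in $|S|$. Both theorems come from the following discounted moment bound.

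\begin{lemma}\label{lem:moment}
Let $f:\{-1,1\}^n\to\{-1,1\}$ have a read-$k$ decision tree, and let $\eps,\rho>0$ satisfy $1+\rho\le2^\eps$. For $S\ne\emptyset$, put
\begin{equation}\label{eq:q}
q_S=\rho^{|S|-1}\cdot\frac{|\widehat f(S)|^{1+\eps}}{(k|S|)^\eps}.
\end{equation}
Then $\sum_{S\ne\emptyset}q_S\le\Inf[f]$.
\end{lemma}

Bounding spectral entropy by moments of order below $2$ is an established technique. The simplest instance is $\ent[\widehat f^2]\le2\log\sum_S|\widehat f(S)|$, and refinements appear in~\cite{CKLS16,GSTW16,PS26}. Our passage from $q_S$ to entropy is a form of Gibbs' inequality. Shmalo~\cite{Shm26} has recently used that inequality, with different reference weights, to prove FEI for halfspaces, and for read-$k$ DNFs with constant $O(\log k)$. The latter class is different from ours: in the natural DNF of a tree, the root variable occurs in every term.

\subsection{Decision Tree Weights}

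To prove Lemma~\ref{lem:moment}, we divide the total influence among the nodes of the tree. A node's weight is the probability that it is reached and its variable is pivotal. The coefficient $\widehat f(S)$ is bounded by the total weight of the nodes at which the tree finishes reading $S$, and there are at most $k|S|$ of these. Conversely, a node of depth $d$ serves $2^d$ sets, but after the discount they count for only $(1+\rho)^d$. Since the node has weight at most $2^{-d}$, the extra power $\eps$ pays for them.

Locating $S$ along a path that stops once all of $S$ has been read is the idea behind the protocol of~\cite{WWW14}. Splitting a Fourier coefficient according to where its variables are queried is also familiar from work on Fourier growth~\cite{Tal20,SSW20}. What we add is the moment bound, which makes it unnecessary to track correlations between subtrees.

\subsection{Organization}

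Section~\ref{sec:readk} contains all the proofs. It uses nothing from the literature beyond the basic formulas recalled in Section~\ref{sec:defs}. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:moment} and~\ref{sec:entropy}, and Theorem~\ref{thm:loglog} in Section~\ref{sec:loglog}.

\section{An entropy bound for read-$k$ decision trees}\label{sec:readk}

\subsection{Definitions and Notation}\label{sec:defs}

\paragraph{Fourier analysis.}
Let $\bx$ be uniform on $\{-1,1\}^n$, and let $x^{\oplus i}$ denote $x$ with coordinate $i$ negated. We write $\chi_S(x)=\prod_{i\in S}x_i$ and $\widehat f(S)=\E[f(\bx)\chi_S(\bx)]$, and we abbreviate $p_S=\widehat f(S)^2$. The standard formulas (see~\cite{OD14}) are
\[
\Inf[f]=\sum_{i=1}^n\Pr[f(\bx)\ne f(\bx^{\oplus i})]=\sum_S|S|\,p_S,
\qquad
\Var[f]=\sum_{S\ne\emptyset}p_S=1-p_\emptyset.
\]
In particular, $\sum_{S\ne\emptyset}(|S|-1)\,p_S=\Inf[f]-\Var[f]\ge0$.

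\paragraph{Decision trees.}
Fix a read-$k$ tree computing $f$. We may assume that no path queries a variable twice, since removing redundant queries only deletes nodes. For an internal node $v$, let $l(v)$ be the coordinate it queries, let $A(v)$ be the set of coordinates queried strictly above it, and let $d(v)=|A(v)|$ be its depth.

\begin{definition}
An internal node $v$ \emph{completes} the set $S$, written $v\sim S$, if $S=\{l(v)\}\cup B$ for some $B\subseteq A(v)$. The \emph{weight} of $v$ is
\[
w_v=\Pr\big[\bx\text{ reaches }v\text{ and }f(\bx)\ne f(\bx^{\oplus l(v)})\big].
\]
\end{definition}

The node $v$ is reached with probability $2^{-d(v)}$, and each input reaches at most one node with any given label. Hence
\begin{equation}\label{eq:weights}
w_v\le2^{-d(v)}\qquad\text{and}\qquad\sum_vw_v\le\Inf[f].
\end{equation}

\subsection{The moment bound}\label{sec:moment}

\begin{lemma}\label{lem:coeff}
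For every $S\ne\emptyset$, we have $|\widehat f(S)|\le\sum_{v\sim S}w_v$.
\end{lemma}

\begin{proof}
Follow each input down the tree, and stop on reaching either a node that completes $S$ or a leaf. This partitions the inputs into subcubes, one for each stopping point. We bound the contribution of each subcube to $\E[f(\bx)\chi_S(\bx)]$.

If the stopping point is a leaf, then some $j\in S$ was not queried on the way. Flipping $x_j$ preserves the subcube and the value of $f$, and it negates $\chi_S$. So the contribution is $0$.

If the stopping point is a node $v\sim S$, then flipping $x_{l(v)}$ preserves the subcube and negates $\chi_S$. So the inputs with $f(x)=f(x^{\oplus l(v)})$ cancel in pairs, and the rest contribute at most $w_v$ in absolute value.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
A node that completes $S$ has its label in $S$, so there are at most $k|S|$ such nodes. By Lemma~\ref{lem:coeff} and the convexity of $t\mapsto t^{1+\eps}$,
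\[
|\widehat f(S)|^{1+\eps}\le(k|S|)^\eps\sum_{v\sim S}w_v^{1+\eps}.
\]
Substitute this into~\eqref{eq:q} and exchange the order of summation:
\[
\sum_{S\ne\emptyset}q_S
\;\le\;\sum_vw_v^{1+\eps}\sum_{B\subseteq A(v)}\rho^{|B|}
\;=\;\sum_vw_v^{1+\eps}(1+\rho)^{d(v)}
\;\le\;\sum_vw_v\big(w_v2^{d(v)}\big)^\eps
\;\le\;\Inf[f].
\]
The last step uses both parts of~\eqref{eq:weights}.
\end{proof}

\subsection{From moments to entropy}\label{sec:entropy}

We use three elementary inequalities. For real $t>0$ we have $3\log t\le2t$, since the maximum of $(\log t)/t$ is $(\log e)/e<0.54$. For integers $s\ge1$ we have $\log s\le s-1$. Finally, $\ln t\le t-1$ gives
\begin{equation}\label{eq:empty}
p_\emptyset\log\frac1{p_\emptyset}\le(1-p_\emptyset)\log e\le2\cdot\Var[f].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps=1/3$ and $\rho=1/4$ in Lemma~\ref{lem:moment}, which is allowed because $(5/4)^3<2$. Let $S\ne\emptyset$ have $p_S>0$. Then~\eqref{eq:q} says that $1/p_S=(q_S/p_S)^3\cdot64^{|S|-1}\cdot k|S|$, so
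\[
\log\frac1{p_S}
\;=\;3\log\frac{q_S}{p_S}+6(|S|-1)+\log|S|+\log k
\;\le\;\frac{2q_S}{p_S}+7(|S|-1)+\log k.
\]
Multiply by $p_S$, sum over these $S$ using Lemma~\ref{lem:moment}, and add~\eqref{eq:empty}:
\begin{align*}
\ent[\widehat f^2]
&\le2\cdot\Inf[f]+7\big(\Inf[f]-\Var[f]\big)+(\log k+2)\cdot\Var[f]\\
&\le9\cdot\Inf[f]+\log k\cdot\Var[f].
\end{align*}
This is at most $9k\cdot\Inf[f]$, because $\Var[f]\le\Inf[f]$ and $\log k\le k-1$.
\end{proof}

\subsection{A doubly logarithmic bound}\label{sec:loglog}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
Let $L=\log(8k)\ge3$. Take $\eps=1/L$ and $\rho=1/(2L)$ in Lemma~\ref{lem:moment}, which is allowed because $2^\eps\ge1+\eps\ln2\ge1+\rho$. For $S\ne\emptyset$ with $p_S>0$, taking logarithms in~\eqref{eq:q} gives
\[
\frac{1-\eps}2\log\frac1{p_S}=\log\frac{q_S}{p_S}+(|S|-1)\log(2L)+\eps\log|S|+\eps\log k.
\]
Since $\eps\le1/3$, the left side is at least $\frac13\log\frac1{p_S}$. Also $3\eps\log|S|\le|S|-1$ and $\eps\log k\le1$. Therefore
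\[
\log\frac1{p_S}\le\frac{2q_S}{p_S}+(4+3\log L)(|S|-1)+3.
\]
Multiply by $p_S$, sum, and add~\eqref{eq:empty} as before. Since $4+3\log L\ge5$, we obtain
\[
\ent[\widehat f^2]
\le2\cdot\Inf[f]+(4+3\log L)\big(\Inf[f]-\Var[f]\big)+5\cdot\Var[f]
\le(6+3\log L)\cdot\Inf[f].\qedhere
\]
\end{proof}

\end{document}
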